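# An Outer Bound on the Capacity of the Discrete Memoryless Broadcast Channel with Generalized Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single-letter outer bound is derived for the two-receiver discrete memoryless broadcast channel with generalized feedback. It depends on the feedback signal, implies the Körner–Marton bound when there is no feedback, and is never weaker than the Ozarow–Leung bound. It shows that the Ozarow–Leung sum-rate is not achievable on the binary symmetric broadcast channel with independent noises of crossover probability 1/5, even with noiseless feedback. The bound is asymptotically tight in sum-rate for every channel on which the transmitter learns one output, when a common link of growing capacity is added. It also shows that sufficiently noisy feedback is useless on an open set of channels. The same argument gives the capacity region of the generalized Dueck channel for all noise laws and arbitrarily noisy feedback.

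## I. Introduction

We study a discrete memoryless broadcast channel (DMBC) with two receivers and generalized feedback. After each channel use, the transmitter observes a signal that may depend on the input and on both outputs. The signal may be, for instance, both outputs, one output, or noisy versions of them.

Much is known about achievability. Feedback is useless on physically degraded DMBCs [1], but it helps in the examples of Dueck [2] and Kramer [3]. Shayevitz and Wigger [4] and Venkataramanan and Pradhan [5] gave general single-letter inner bounds. Wu and Wigger [6] established gains for large classes of channels.

Much less is known about converses. Apart from the cut-set bound, the standard tool is that of Ozarow and Leung [7]: reveal one output to the other receiver, and apply [1]. This bound is tight for packet erasure channels [8] and for a two-receiver finite-field example of Maddah-Ali and Tse [9]. It is also the benchmark in later work, such as [10], [11]. However, it ignores the quality of the feedback. Converses that account for feedback noise are known for particular models, such as Gaussian channels [12], [13] and erasure channels [14].

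In this paper we prove a general outer bound that depends on the feedback signal (Theorem 1). The idea is that a receiver can profit from the other receiver's output only by learning about it later, through its own channel. It then also learns about noise, and this uses up rate. We obtain four conclusions.

- Suppose the transmitter learns $Y_2$, and the receivers share an additional noiseless link of capacity $C_0$. As $C_0\to\infty$, the sum capacity minus $C_0$ converges to
$$\max\; I(V;Y_1)+I(X;Y_2|V)-I(V;\tilde Y|X),$$
where $V$ may depend on the input $X$ and on the feedback $\tilde Y$ (Theorem 2). This holds for every such channel.
- The Ozarow–Leung bound is not tight for a binary symmetric DMBC with independent noises and noiseless feedback (Theorem 3). We know of no earlier proof that it fails on this family.
- The capacity region of the generalized Dueck channel of [4] is determined for all parameters and for noisy feedback (Theorem 4). In [4] it was found for noiseless feedback and private messages, under an entropy condition.
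- On an open set of channels, passive feedback does not change the capacity region (Theorem 5).

The capacity region of a general DMBC with feedback is not determined here. That problem contains the no-feedback problem, for which Marton's region was recently shown to be suboptimal [15].

Several ingredients come from earlier work. We use the Csiszár–Körner telescoping identity, as in [12] and in the auxiliary receiver method [16]. Lemma 3 is a form of the conservation law for directed information [17]. Our penalty terms resemble the one in the relay bound of El Gamal, Gohari and Nair [18]. The scheme of Section VI borrows the idea of a randomly labelled table from private simultaneous messages [19], and its rate resembles the one-way secret-key formula [20].

Sections II and III contain preliminaries and the model, and Section IV reviews two known bounds. The outer bound is stated and proved in Section V. Section VI treats channels with a common link, and Section VII contains three examples.

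## II. Preliminaries

### A. Notations

We write $A^t=(A_1,\dots,A_t)$, $A_{t+1}^n=(A_{t+1},\dots,A_n)$ and $[m]=\{1,\dots,m\}$. Markov chains are written $A-B-C$. Logarithms are binary, $h$ is the binary entropy function, and $a\star b=a(1-b)+b(1-a)$. The indices $i,j$ always satisfy $\{i,j\}=\{1,2\}$.

Typicality, the covering lemma and the conditional typicality lemma are as in [21].

### B. Basic Lemmas

**Lemma 1 (Telescoping identity).** For any $S,A^n,B^n$,
$$H(B^n|S)-H(A^n|S)=\sum_{t=1}^n\Big[H(B_t|S,A^{t-1},B_{t+1}^n)-H(A_t|S,A^{t-1},B_{t+1}^n)\Big].$$

*Proof.* The $t$-th summand equals $H(A^{t-1},B_t^n|S)-H(A^t,B_{t+1}^n|S)$. ∎

**Lemma 2 (Mrs. Gerber's lemma [22]).** For $0<\beta<1/2$, the function $\psi(s)=h(\beta\star h^{-1}(s))$ is strictly increasing and strictly convex on $[0,1]$.

Convexity is proved in [22]. It is strict because $\psi$ is analytic on $(0,1)$, nonconstant, and has slope zero at $0$.

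## III. Channel Model

A DMBC with generalized feedback is a law $P_{Y_1Y_2\tilde Y|X}$ on finite alphabets, used memorylessly. The messages $M=(M_0,M_1,M_2)$ are independent and uniform, with rates $R_0,R_1,R_2$. The input $X_t$ is a function of $(M,\tilde Y^{t-1})$. Receiver $i$ must recover $(M_0,M_i)$ from $Y_i^n$, with error probability tending to zero.

The closure of the set of achievable triplets is the capacity region $\mathcal C$. The largest value of $R_0+R_1+R_2$ in $\mathcal C$ is the sum capacity $C_{\rm sum}$. Feedback is *noiseless* if $\tilde Y=(Y_1,Y_2)$.

Adding a *common link* of capacity $C_0=\log|\mathcal X_0|$ means replacing the input by $(X_0,X)$ and the outputs by $(X_0,Y_1)$ and $(X_0,Y_2)$. Dueck's original example has this form.

## IV. Known Bounds

### A. The Ozarow–Leung Outer Bound

**Proposition 1 (From [1], [7]).** If $(R_0,R_1,R_2)\in\mathcal C$, then for each $i$ there is a chain $U-X-(Y_1,Y_2)$ with
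$$R_0+R_i\le I(U;Y_i),\qquad R_j\le I(X;Y_1,Y_2|U).\tag{1}$$

### B. The Shayevitz–Wigger Inner Bound

We need only the following special case.

**Proposition 2 (From [4]).** Add a common link of capacity $C_0>0$. Let $(U_1,U_2)$ be finite-valued, and let $X^k$ be a function of $(U_1,U_2)$, sent over $k$ channel uses. Let $T$ be a function of $(U_1,U_2,\tilde Y^k)$, and put
$$a_i=\tfrac1k I(U_i;Y_i^k,T),\qquad b=\tfrac1k I(U_1;U_2),\qquad c=\tfrac1k H(T).$$
Then $\mathcal C$ contains every nonnegative triplet satisfying
$$\begin{aligned}
R_0+R_i&\le C_0+a_i-c,\qquad i=1,2,\\
R_0+R_1+R_2&\le C_0+a_1+a_2-b-c,\\
2R_0+R_1+R_2&\le 2C_0+a_1+a_2-b-2c.
\end{aligned}\tag{2}$$

This is [4, Theorem 3] for the $k$-fold extension of the channel. Take $U_0$ to be an independent uniform link input, set $V_0=V_1=V_2=T$, and use $H(T|Y_i^k)\le H(T)$.

## V. Main Result

### A. Outer Bound

Call $(U,X,V)$ *admissible* if $U-X-(Y_1,Y_2,\tilde Y)$ and $V-(U,X,\tilde Y)-(Y_1,Y_2)$. Thus $U$ is independent of the channel noise, while $V$ may depend on the noise through the feedback.

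Let $\mathcal R_i$ be the set of nonnegative triplets that satisfy, for some admissible $(U,X,V)$,
$$R_0+R_i\le I(U;Y_i),\tag{3a}$$
$$R_j\le I(V;Y_i|U)+I(X;Y_j|U,V)-I(V;\tilde Y|U,X),\tag{3b}$$
$$R_0+R_j\le I(X;Y_j)-I(V;\tilde Y|U,X,Y_j).\tag{3c}$$

**Theorem 1.** $\mathcal C\subseteq\mathcal R_1\cap\mathcal R_2$. It suffices to take $|\mathcal U|\le|\mathcal X|+3$ and $|\mathcal V|\le|\mathcal X||\tilde{\mathcal Y}|+2$. In particular, each $\mathcal R_i$ is compact.

The proof is in Subsection V-B. We first record some consequences.

**Remark 1.** Write $N=I(V;\tilde Y|U,X,Y_j)$. Admissibility gives $I(V;\tilde Y|U,X)=I(V;Y_j|U,X)+N$. Hence the right-hand side of (3b) equals
$$I(X;Y_j|U)+I(V;Y_i|U)-I(V;Y_j|U)-N.\tag{4}$$
The chain rule and admissibility also give
$$I(V;Y_i|U,Y_j)=I(X;Y_i|U,Y_j)+N-I(X;Y_i|U,V,Y_j)-I(V;\tilde Y|U,X,Y_1,Y_2).\tag{5}$$
Since $I(V;Y_i|U)-I(V;Y_j|U)=I(V;Y_i|U,Y_j)-I(V;Y_j|U,Y_i)$, expression (4) equals
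$$I(X;Y_1,Y_2|U)-I(V;Y_j|U,Y_i)-I(X;Y_i|U,V,Y_j)-I(V;\tilde Y|U,X,Y_1,Y_2).\tag{6}$$
Theorem 1 therefore implies Proposition 1.

**Remark 2.** With noiseless feedback, $V=Y_i$ removes all three penalties in (6). It then costs $H(Y_i|X,Y_j)$ in (3c). This trade-off is the source of the improvement over (1).

**Remark 3.** Without feedback, (3a) and (3b) give $R_0+R_i\le I(U,V;Y_i)$ and $R_0+R_1+R_2\le I(U,V;Y_i)+I(X;Y_j|U,V)$. With (3c), this is the Körner–Marton outer bound [23].

Define
$$F=\max_{V-(X,\tilde Y)-(Y_1,Y_2)}\; I(V;Y_1)+I(X;Y_2|V)-I(V;\tilde Y|X),\tag{7}$$
where the maximum is also over $P_X$. By Carathéodory's theorem it is attained with a finite alphabet.

**Corollary 1.** $C_{\rm sum}\le F$.

*Proof.* Add (3a) and (3b) for $i=1$, use $I(U;\tilde Y|X)=0$, and rename $(U,V)$ as $V$. ∎

### B. Proof of Theorem 1

Fix a code. Let $O_t=(Y_{1,t},Y_{2,t},\tilde Y_t)$ and $G_t=(M,O^{t-1})$. The input $X_t$ is a function of $G_t$. The next lemma measures how much noise the feedback injects into an output sequence.

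**Lemma 3.** Let $J_t$ be a fixed function of $(Y_{1,t},Y_{2,t})$. Then
$$(G_t,J_{t+1}^n)-(X_t,\tilde Y_t)-(Y_{1,t},Y_{2,t})\tag{8}$$
and
$$H(J^n|M)=\sum_{t=1}^n\Big[H(J_t|X_t)+I(G_t,J_{t+1}^n;\tilde Y_t|X_t,J_t)\Big].\tag{9}$$

*Proof.* Given $(G_t,\tilde Y_t)$, the law of the current outputs depends only on $(X_t,\tilde Y_t)$. Later inputs depend on $O_t$ only through $\tilde Y_t$, so later outputs are conditionally independent of the current ones. This proves (8). Next,
$$\begin{aligned}
H(J^n|M)&=H(O^n|M)-H(O^n|M,J^n)\\
&=\sum_t\big[H(O_t|X_t)-H(O_t|G_t,J_t,J_{t+1}^n)\big]\\
&=\sum_t\big[H(J_t|X_t)+I(G_t,J_{t+1}^n;O_t|X_t,J_t)\big].
\end{aligned}$$
By (8), $O_t$ may be replaced by $\tilde Y_t$ in the last term. ∎

Now set
$$U_t=(M_0,M_i,Y_i^{t-1}),\qquad V_t=Y_{j,t+1}^n,\qquad N_t=I(V_t;\tilde Y_t|U_t,X_t,Y_{j,t}).$$
Since $U_t$ is a function of $G_t$, Lemma 3 with $J=Y_j$ shows that $(U_t,X_t,V_t)$ is admissible, and that
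$$H(Y_j^n|M)\ge\sum_t\big[H(Y_{j,t}|X_t)+N_t\big].\tag{10}$$
Lemma 1 with $S=(M_0,M_i)$ gives
$$H(Y_j^n|M_0,M_i)=\sum_t\big[I(V_t;Y_{i,t}|U_t)+H(Y_{j,t}|U_t,V_t)\big].\tag{11}$$
By Fano's inequality, (10) and (11), the following hold up to terms $o(n)$:
$$\begin{aligned}
n(R_0+R_i)&\le I(M_0,M_i;Y_i^n)\le\sum_t I(U_t;Y_{i,t}),\\
nR_j&\le H(Y_j^n|M_0,M_i)-H(Y_j^n|M)\\
&\le\sum_t\big[I(X_t;Y_{j,t}|U_t)+I(V_t;Y_{i,t}|U_t)-I(V_t;Y_{j,t}|U_t)-N_t\big],\\
n(R_0+R_j)&\le H(Y_j^n)-H(Y_j^n|M)\le\sum_t\big[I(X_t;Y_{j,t})-N_t\big].
\end{aligned}$$
Absorb an independent uniform time index into $U$. By (4), we obtain (3) up to terms $o(1)$. The cardinality bounds, proved in Appendix A, allow us to pass to the limit. ∎

## VI. Channels with a Common Link

### A. Sum Capacity

Suppose that $Y_2$ is a function of $(X,\tilde Y)$. This covers noiseless feedback from Receiver 2, accompanied by any other feedback signal.

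**Theorem 2.** Let $Y_2$ be a function of $(X,\tilde Y)$, and let $F$ be given by (7). Add a common link of capacity $C_0$.

1. Every achievable triplet satisfies $R_0+R_1+R_2\le C_0+F$.
2. For each $\delta>0$ there is a finite $r$, independent of $C_0$, such that $\mathcal C$ contains every triplet with
$$\min\{R_1,R_2\}\ge r,\qquad R_0+R_1+R_2\le C_0+F-\delta.$$

In particular, $C_{\rm sum}-C_0\to F$ as $C_0\to\infty$.

*Proof.* For the channel with the link, the objective in (7) equals
$$H(X_0)+I(V;Y_1|X_0)+I(X;Y_2|V,X_0)-I(V;\tilde Y|X,X_0)\le C_0+F.$$
Part 1 thus follows from Corollary 1.

For Part 2, assume $\delta\le F$, since otherwise the link alone suffices. In Subsection VI-B we construct auxiliaries for Proposition 2 with
$$a_1+a_2-b-c\ge F-\delta.\tag{12}$$
Take $r=F+c$. The hypotheses then imply $R_0+R_i\le C_0-c$ for both $i$. Also, (12) implies $a_1+a_2-b\ge0$. All constraints in (2) follow. ∎

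**Remark 4.** If $Y_2$ is a function of $X$ and there is no feedback, (7) becomes $\max I(V;Y_1)+H(Y_2|V)$. This is the sum capacity of the semi-deterministic DMBC [21], [23]. Theorem 2 extends the formula to outputs that the transmitter learns only after the fact. Our construction needs a very large $r$, and we do not try to reduce it.

**Remark 5.** The value $F$ can be strictly below the cut-set value $\max I(X;Y_1,Y_2)$. Take two independent binary symmetric channels with crossover probability $0<p<1/2$, and let $\tilde Y=Y_2$.

By (6) with constant $U$, equality would require a uniform input and the chains $V-Y_1-Y_2$ and $X-(V,Y_2)-Y_1$. The second chain and admissibility force the log-odds of $Y_1$ given $(v,y_2)$ to be $\pm\log\frac{1-p}{p}$. The first chain forces the log-odds for $y_2=1$ and $y_2=0$ to differ by $2\log\frac{1-p\star p}{p\star p}$. This number lies strictly between $0$ and $2\log\frac{1-p}{p}$, which is a contradiction.

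### B. Scheme

We first describe the idea. Receiver 2's auxiliary variable is a long list of candidate inputs, and Receiver 1's is a position in the list. After learning $Y_2^k$, the transmitter publishes a table with one $V$-sequence for each position. The table is nearly independent of $Y_2^k$. Given $Y_2^k$, it is determined by the list and one short index. Almost all the link rate spent on the table is therefore useful to Receiver 2. Receiver 1 uses the same table to locate its position.

Fix $(X,V)$ attaining (7), and let $N=I(V;\tilde Y|X,Y_2)$. The parameters are integers $k$ and $L$, a number $\zeta>0$, and $0<\epsilon'<\epsilon$ small relative to $\zeta$. Put
$$m=\lceil 2^{k(N+\zeta)}\rceil,\qquad \gamma=\min\big\{1,\,2^{-k(I(X;Y_2)+H(V|Y_2)-\zeta)}\big\},\qquad \rho=\tfrac12|\mathcal V|^{-k}.$$

*1) List entries.* A *real entry* is a pair $(x^k,\varphi)$, where $x^k$ is $P_X$-i.i.d. and $\varphi:\mathcal Y_2^k\times[m]\to\mathcal V^k\cup\{*\}$ is random. Given $x^k$, draw the values $\varphi(y^k,\kappa)$ independently according to $\prod_tP_{V|XY_2}(\cdot|x_t,y_t)$, with an arbitrary law where this is undefined. Replace a value $v^k$ by $*$ unless $(x^k,y^k,v^k)$ is $\epsilon$-typical.

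Let $P_{y^k}$ be the resulting law of $\varphi(y^k,\kappa)$. It does not depend on $\kappa$. Summing over the sequences $x^k$ that are typical with $(y^k,v^k)$ gives, for $v^k\ne *$,
$$P_{y^k}(v^k)\le 2^{k(H(X|Y_2,V)-H(X)-H(V|X,Y_2)+\zeta)}.$$
Hence $P_{y^k}(v^k)\le\gamma$.

Define a law $Q$ by $Q(v^k)=\rho\gamma$ for all $v^k\in\mathcal V^k$, and $Q(*)=1-\gamma/2$. Then $\rho P_{y^k}\le Q$ everywhere.

A *dummy entry* is a pair $(\varnothing,\varphi)$, whose values $\varphi(y^k,\kappa)$ are drawn independently according to $(Q-\rho P_{y^k})/(1-\rho)$. Let $\mu$ be the law of an entry that is real with probability $\rho$ and dummy otherwise. Under $\mu$, every value $\varphi(y^k,\kappa)$ has law $Q$.

*2) Auxiliaries and input.* Let $U_1$ be uniform on $[L]$. Let $U_2$ be a list of $L$ entries, independent given $U_1$. The entry in position $U_1$ is real, and the others have law $\mu$. The input $X^k$ is the first component of entry $U_1$. Denote the function in position $\ell$ by $\varphi_\ell$.

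*3) Update information.* Let $K$ be the first $\kappa\in[m]$ for which $(X^k,\tilde Y^k,\varphi_{U_1}(Y_2^k,\kappa))$ is $\epsilon'$-typical. Set $K=1$ if there is none. Define
$$\tau=\big(\varphi_\ell(Y_2^k,K)\big)_{\ell\in[L]},\qquad T=(K,\tau).$$
By the hypothesis on $Y_2$, this is a function of $(U_1,U_2,\tilde Y^k)$.

*4) Analysis.* Appendix B shows that (12) holds for suitable parameters.

## VII. Examples

### A. The Binary Symmetric DMBC

Let $Y_i=X\oplus Z_i$, where $Z_1,Z_2$ are independent $\mathrm{Bern}(p)$ variables and $p=1/5$. Feedback is noiseless.

The outputs disagree with probability $8/25$, independently of $X$, and they then carry no information. When they agree, they are wrong with probability $\eta=1/17$. For $X\sim\mathrm{Bern}(a)$ we thus have
$$I(X;Y_1,Y_2)=\tfrac{17}{25}\big[h(a\star\eta)-h(\eta)\big].$$
Let $\alpha\in(0,1/2)$ be the unique solution of
$$1-h(\alpha\star p)=\tfrac{17}{25}\big[h(\alpha\star\eta)-h(\eta)\big],$$
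and call the common value $R^*$. To four decimals, $\alpha=0.0931$ and $R^*=0.1796$.

**Theorem 3.** For this channel, the largest value of $R_1+R_2$ allowed by Proposition 1 is $2R^*$, whereas $C_{\rm sum}<2R^*$.

*Proof.* Both regions are closed, convex and symmetric. A common message can be reassigned to one receiver, so it suffices to consider triplets $(0,R,R)$. A uniform $U$ with $X=U\oplus\mathrm{Bern}(\alpha)$ shows that $R=R^*$ satisfies (1).

Conversely, suppose that $I(U;Y_1)\ge R^*$ and $I(X;Y_1,Y_2|U)\ge R^*$. Put $a_u=\Pr(X=1|U=u)$ and $S=h(a_U\star\eta)$. The second inequality says that $\mathsf E S\ge h(\alpha\star\eta)$. Since $p=\eta\star\frac4{25}$, Lemma 2 with $\beta=4/25$ gives
$$1-R^*\ge H(Y_1|U)=\mathsf E\psi(S)\ge\psi(\mathsf ES)\ge h(\alpha\star p)=1-R^*.$$
Equality holds throughout. Therefore $a_u\in\{\alpha,1-\alpha\}$ for every $u$ of positive probability, and $I(X;Y_1,Y_2|U)=R^*$. This proves the first claim.

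Now suppose that $(0,R^*,R^*)\in\mathcal R_1$. By (6), the preceding paragraph applies to the corresponding $U$, and all penalties in (6) vanish. In particular,
$$V-(U,Y_1)-Y_2,\qquad X-(U,V,Y_2)-Y_1.\tag{13}$$
Constraint (3c) gives $N\le1-h(p)-R^*$. Moreover,
$$I(X;Y_1|U,Y_2)=R^*-\big[h(\alpha\star p)-h(p)\big]=2R^*-1+h(p).$$
Substituting both facts into (5) yields
$$I(V;Y_1|U,Y_2)\le R^*.\tag{14}$$

We next bound the same quantity from below. Fix $u$ with $a_u=\alpha$; the other case follows by complementing all bits. By (13), $P(v|y_1,y_2,u)=P(v|y_1,u)$, and
$$P(x|y_1,Y_2=1,u)=\sum_vP(v|y_1,u)\,P(x|v,Y_2=1,u).$$
Regard the left-hand side as a binary channel $B$ from $y_1$ to $x$. It is a degraded version of the channel $P(v|y_1,u)$, and Bayes' rule gives
$$B(1|0)=\alpha,\qquad B(1|1)=\frac{16\alpha}{1+15\alpha}\approx0.6216.$$
By data processing, for both values of $y$,
$$I(V;Y_1|U=u,Y_2=y)\ge I_y,$$
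where $I_y$ is the mutual information across $B$ when its input has law $P_{Y_1|U=u,Y_2=y}$. The relevant values are as follows.

| $y$ | $\Pr(Y_2=y\mid u)$ | $\Pr(Y_1=1\mid Y_2=y,u)$ | $I_y$ |
|---|---|---|---|
| 0 | 0.744 | 0.215 | 0.179 |
| 1 | 0.256 | 0.375 | 0.232 |

Hence $I(V;Y_1|U,Y_2)>0.19>R^*$, contradicting (14). Theorem 1 now gives $(0,R^*,R^*)\notin\mathcal C$. ∎

The proof does not quantify the gap, and we do not claim that there is one for every $p$.

### B. The Generalized Dueck DMBC

Let $\mathcal G_0,\mathcal G_1,\mathcal G_2$ be finite abelian groups. The input is $(X_0,X_1,X_2)$, and Receiver $i$ observes
$$Y_0=X_0+Z_0\qquad\text{and}\qquad Y_i'=X_i+Z_i.$$
The feedback is $\tilde Y=\tilde Z$. The tuple $(Z_0,Z_1,Z_2,\tilde Z)$ has an arbitrary law on a finite alphabet and is independent of the input.

Since the transmitter knows its input, noiseless feedback corresponds to $\tilde Z=(Z_0,Z_1,Z_2)$. The noisy feedback of [4] corresponds to adding further noises to these three variables.

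For $T-\tilde Z-(Z_0,Z_1,Z_2)$, define
$$c_0=\log|\mathcal G_0|-H(Z_0)-I(T;\tilde Z|Z_0),\qquad c_i=\log|\mathcal G_i|-H(Z_i|Z_0,T).$$

**Theorem 4.** The capacity region is the set of nonnegative triplets satisfying
$$R_0+R_1\le c_0+c_1,\qquad R_0+R_2\le c_0+c_2,\qquad R_0+R_1+R_2\le c_0+c_1+c_2\tag{15}$$
for some such $T$ with $c_0\ge0$ and $|\mathcal T|\le|\tilde{\mathcal Z}|+3$.

The proof is in Appendix C. The achievability follows the approach of [4]. The converse applies Lemma 3 to the common output.

With noiseless feedback,
$$c_0+c_1+c_2=\log|\mathcal G_0\times\mathcal G_1\times\mathcal G_2|-H(Z_0,Z_1,Z_2)-I(Z_1;Z_2|Z_0,T).$$
This gives an exact replacement for the sufficient condition of [4].

**Corollary 2.** With noiseless feedback, the cut-set sum-rate is achievable if and only if
$$\log|\mathcal G_0|-H(Z_0)\ \ge\min_{Z_1-(Z_0,T)-Z_2}I(T;Z_1,Z_2|Z_0).$$

The right-hand side is the conditional version of Wyner's common information [24].

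### C. Weak Feedback

Suppose the marginal channels $W_i=P_{Y_i|X}$ have positive entries. Say that $W_2$ *strictly dominates* $W_1$ if
$$\sum_y\frac{(dW_1)(y)^2}{(PW_1)(y)}<\sum_y\frac{(dW_2)(y)^2}{(PW_2)(y)}\tag{16}$$
for every input law $P$ and every nonzero row vector $d$ with zero sum. This is a strict form of van Dijk's criterion [25] for Receiver 2 to be less noisy. It holds for binary symmetric channels with $0<p_2<p_1<1/2$.

Call the feedback *$\epsilon$-weak* if, for both $i$ and whenever $P(\tilde y|x)>0$,
$$\left|\frac{P(y_i|x,\tilde y)}{W_i(y_i|x)}-1\right|\le\epsilon.$$

**Theorem 5.** If $W_2$ strictly dominates $W_1$, there is an $\epsilon>0$ such that no $\epsilon$-weak feedback enlarges the capacity region. The region is then the union, over $P_{UX}$, of
$$R_0+R_1\le I(U;Y_1),\qquad R_2\le I(X;Y_2|U).$$

The proof is in Appendix D. The theorem contrasts with [6], where actively encoded feedback of any positive rate helps such channels unless they are physically degraded. It is a discrete counterpart of the Gaussian threshold in [12].

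## Appendix A: Cardinality Bounds

Fix $u$, and represent $V$ by the conditional laws of $(X,\tilde Y)$ given $(u,v)$. By (4), the constraints depend on $V$ only through the averages of
$$H(Y_j)-H(Y_i)\qquad\text{and}\qquad H(\tilde Y|X,Y_j)$$
under these laws. Preserving both averages and the law of $(X,\tilde Y)$ given $u$ imposes $|\mathcal X||\tilde{\mathcal Y}|+1$ linear conditions. By Carathéodory's theorem, $|\mathcal X||\tilde{\mathcal Y}|+2$ values of $V$ suffice.

Next, keep the conditional laws given $U$ fixed and change only $P_U$. Preserving $P_X$, $H(Y_i|U)$, expression (4) and $N$ imposes $|\mathcal X|+2$ linear conditions. Hence $|\mathcal X|+3$ values of $U$ suffice. Both reductions preserve admissibility.

## Appendix B: Analysis of the Scheme

Let $\hat V=\tau_{U_1}$. The tuple $(Y_1^k,Y_2^k,K,\hat V)$ is independent of $U_1$, and its law does not depend on $L$. Given this tuple and $U_1$, the other $L-1$ components of $\tau$ are $Q$-i.i.d.

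By the covering lemma and the choice of $m$, the search for $K$ succeeds with probability tending to one as $k\to\infty$. The replacement by $*$ does not affect this, because $\epsilon'$-typicality with $(X^k,\tilde Y^k)$ implies $\epsilon$-typicality with $(X^k,Y_2^k)$.

Given $(X^k,\tilde Y^k,\hat V)$, the sequence $Y_1^k$ is memoryless with law $P_{Y_1|X\tilde Y}$. By the conditional typicality lemma, $(\hat V,Y_1^k)$ is $\epsilon$-typical with probability tending to one. Thus
$$\Pr(\hat V=*)\to0,\qquad H(\hat V|Y_1^k)\le k\big(H(V|Y_1)+\zeta\big)+o(k).\tag{17}$$
We now fix $k$ and let $L\to\infty$.

*Dependence of the auxiliaries.* Real and dummy entries have disjoint supports. Comparing the law of $U_2$ given $U_1$ with $\mu^{\otimes L}$ gives
$$I(U_1;U_2)\le\log(1/\rho).\tag{18}$$

*Receiver 2.* The table $\tau$ is a function of $(U_2,Y_2^k,K)$. Therefore
$$I(U_2;Y_2^k,T)-H(T)\ge H(\tau|Y_2^k,K)-H(\tau)-\log m=-I(\tau;Y_2^k,K)-\log m.$$
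Given $(Y_2^k,K)$, the likelihood ratio of $\tau$ with respect to $Q^{\otimes L}$ is $\frac1L\sum_\ell g(\tau_\ell)$, where $g=P_{\hat V|Y_2^kK}/Q$. Its second moment under $Q^{\otimes L}$ is at most $1+1/(L\min Q)$. Relative entropy is at most the logarithm of this second moment, so $I(\tau;Y_2^k,K)\to0$. Hence
$$\liminf_{L\to\infty}\big[I(U_2;Y_2^k,T)-H(T)\big]\ge-\log m.\tag{19}$$

*Receiver 1.* Let $g_1=P_{\hat V|Y_1^k}/Q$. Given $(Y_1^k,\tau)$, the probability that $U_1=\ell$ is proportional to $g_1(\tau_\ell)$. For $\ell\ne U_1$, the conditional mean of $g_1(\tau_\ell)$ is one. Jensen's inequality gives
$$I(U_1;Y_1^k,T)\ge\mathsf E\log\frac{g_1(\hat V)}{\frac1L\sum_\ell g_1(\tau_\ell)}\ge\mathsf E\log\frac{g_1(\hat V)}{1+g_1(\hat V)/L}.$$
As $L\to\infty$, the right-hand side tends to
$$\mathsf E\log g_1(\hat V)\ge\Pr(\hat V\ne*)\log\frac1{\rho\gamma}-H(\hat V|Y_1^k).\tag{20}$$

Combine (18)–(20) and divide by $k$. Since $\log(1/\rho)=O(k)$, (17) gives
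$$\liminf_{k\to\infty}\,\liminf_{L\to\infty}\,(a_1+a_2-b-c)\ge I(X;Y_2)+H(V|Y_2)-H(V|Y_1)-N-3\zeta.$$
By (4) with constant $U$, the right-hand side is $F-3\zeta$. Choosing $\zeta<\delta/3$, then $k$, and then $L$ proves (12). ∎

## Appendix C: Proof of Theorem 4

*Converse.* Apply Lemma 3 with $J=Y_0$, and put $T_t=(G_t,Y_{0,t+1}^n)$. The input $X_t$ is a function of $T_t$ and is independent of the time-$t$ noises. Hence (8) gives $T_t-\tilde Z_t-(Z_{0,t},Z_{1,t},Z_{2,t})$, and (9) becomes
$$H(Y_0^n|M)=nH(Z_0)+\sum_tI(T_t;\tilde Z_t|Z_{0,t}).$$
Let $T$ consist of a uniform time index and the corresponding $T_t$. Then
$$0\le I(M;Y_0^n)\le nc_0,$$
and
$$I(M;Y_i'^{\,n}|Y_0^n)\le n\log|\mathcal G_i|-\sum_tH(Z_{i,t}|T_t,Z_{0,t})=nc_i.$$
By Fano's inequality,
$$H(M_0,M_i|Y_0^n)\le I(M;Y_i'^{\,n}|Y_0^n)+o(n)\le nc_i+o(n).$$
The constraints (15) follow from
$$H(M_0,M_i)\le I(M;Y_0^n)+H(M_0,M_i|Y_0^n)$$
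and
$$H(M)\le I(M;Y_0^n)+\sum_{i=1}^2H(M_0,M_i|Y_0^n).$$
Carathéodory's theorem, preserving $P_{\tilde Z}$ and $c_0,c_1,c_2$, gives the cardinality bound. Compactness then removes the $o(n)$ terms.

*Achievability.* Assume first that $c_0>0$, and use block-Markov coding. In each block, $X_0^n$ is a codeword of a capacity-approaching code for the common channel. Both receivers decode it and so learn $Z_0^n$.

The transmitter quantizes $\tilde Z^n$ to $T^n$. In the next block it sends a Wyner–Ziv description of $T^n$ over the common channel, at a rate just above $I(T;\tilde Z|Z_0)$. This leaves any rate below $c_0$ for common data.

With probability tending to one, $(T^n,Z_0^n,Z_i^n)$ is typical. It is also independent of the current private codeword $X_i^n$, which is drawn from a uniform random codebook. Receiver $i$ can therefore decode that codeword from $(Y_i'^{\,n},Z_0^n,T^n)$ at any rate below $c_i$. One extra block delivers the last description, at vanishing cost as the number of blocks grows.

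We obtain a common pipe of rate $c_0$ and private pipes of rates $c_1,c_2$. These support every triplet in (15). Send as much of $M_0$ as possible on the common pipe, and send any excess on both private pipes. Divide any unused common rate between $M_1$ and $M_2$.

If $c_0=0$ and $I(T;\tilde Z|Z_0)>0$, erase $T$ with a small probability and take the closure. If both quantities vanish, then $H(Z_i|Z_0,T)=H(Z_i|Z_0)$, and it suffices to set $X_0=0$. ∎

## Appendix D: Proof of Theorem 5

Superposition coding achieves the stated region because Receiver 2 is less noisy [21]. For the converse, by (3a) and (4) it suffices to prove that every admissible choice satisfies
$$I(V;Y_1|U)\le I(V;Y_2|U)+I(V;\tilde Y|U,X,Y_2).\tag{21}$$

Let $\pi$ be any law on the pairs $(x,\tilde y)$ with $P(\tilde y|x)>0$, and generate the outputs from $P(y_1,y_2|x,\tilde y)$. Inequality (21) follows from Jensen's inequality if
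$$\Psi(\pi)=H(Y_2)+H(\tilde Y|X,Y_2)-H(Y_1)$$
is concave. By continuity, it suffices to check concavity at $\pi$ of full support.

Perturb $\pi$ to $\pi(1+sf)$, where $\mathsf Ef=0$. Write $f=f_0+f_1$ with $f_0=\mathsf E[f|X]$. In nats, and with $L^2$ norms,
$$-\Psi''=\|\mathsf E[f|Y_2]\|^2+\|f_1\|^2-\|\mathsf E[f_1|X,Y_2]\|^2-\|\mathsf E[f|Y_1]\|^2.\tag{22}$$

Under $\pi$, the channel from $X$ to $Y_i$ is within relative error $\epsilon$ of $W_i$. By (16) and compactness, there is a $\theta<1$ such that, for all sufficiently small $\epsilon$ and all $\pi$ and $f$,
$$\|\mathsf E[f_0|Y_1]\|\le\theta\,\|\mathsf E[f_0|Y_2]\|.$$
Since $\mathsf E[f_1|X]=0$, Bayes' rule gives
$$\mathsf E[f_1|x,y_i]=\sum_{\tilde y}\pi(\tilde y|x)\,f_1(x,\tilde y)\left(\frac{P(y_i|x,\tilde y)}{P_\pi(y_i|x)}-1\right).$$
Hence $\|\mathsf E[f_1|X,Y_i]\|\le\lambda\|f_1\|$, where $\lambda=2\epsilon/(1-\epsilon)$. The triangle inequality now gives
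$$\|\mathsf E[f|Y_1]\|\le\theta\,\|\mathsf E[f|Y_2]\|+2\lambda\|f_1\|.$$
Choose $\epsilon$ so small that $\lambda<1$ and $\theta^2+4\lambda^2/(1-\lambda^2)\le1$. By the Cauchy–Schwarz inequality,
$$\|\mathsf E[f|Y_1]\|^2\le\|\mathsf E[f|Y_2]\|^2+(1-\lambda^2)\|f_1\|^2.$$
Thus (22) is nonnegative, and $\Psi$ is concave. ∎
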